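\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Di}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\sz}{\mathrm{Sz}(\R)}
\newcommand{\Ug}{\widetilde U^0_{\gamma,t}}
\newcommand{\ac}{\mathbf{ac}}
\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Szeg\H{o} condition and scattering]
{Szeg\H{o} condition and scattering for canonical systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
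\keywords{Szeg\H{o} class, canonical systems, Dirac operators, Weyl solution,
wave operators}

\begin{abstract}
Bessonov and Denisov proved that a de Branges canonical system scatters to the
free one exactly when its spectral measure has a finite logarithmic integral.
We give a short proof of their theorem in its full generality. The proof
follows a single Weyl solution outside the light cone. Beyond basic Weyl
theory, it needs only textbook complex analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Nonstationary scattering}
Scattering theory compares two unitary groups $U_t$ and $U_t^0$ through the
wave operators, the limits of $U_{-t}U_t^0$ as $t\to\pm\infty$. When these
exist and are complete, each absolutely continuous state of $U_t$ moves like a
free state at large times. In this note both groups come from canonical systems
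\begin{equation}\label{cs}
JX'(\tau)=z\Hh(\tau)X(\tau),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\Hh=\begin{pmatrix}h_1&h\\h&h_2\end{pmatrix},\quad \tau\in\R_+.
\end{equation}
The Hamiltonian $\Hh$ is real, locally integrable, non-negative, and has
positive trace. We always assume that it is {\bf proper}, a mild condition
recalled in Section~\ref{s21}. Then \eqref{cs} defines a self-adjoint operator
$\Di$ in a subspace $H$ of $L^2(\Hh)$, and a unitary map
$\W\colon H\to L^2(\mu)$ turns $U_t=e^{it\Di}$ into multiplication by
$e^{itx}$. The spectral measure $\mu=w\,dx+\mu_{\bf s}$ satisfies
$(1+x^2)^{-1}\in L^1(\mu)$. Objects attached to the free Hamiltonian $\Hh_0=I$
carry the index $0$; its spectral measure is $dx$.

One writes $\mu\in\sz$, and says that $\mu$ is in the {\bf Szeg\H{o} class}, if
\[
\int_\R\frac{\log w(x)}{1+x^2}\,dx>-\infty .
\]
In that case $D$ denotes the outer function in $\C_+$ with $|D|^2=w$ a.e.\ on
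$\R$ and $D(i)>0$. Bessonov and Denisov \cite{BD} showed that this condition is
equivalent to scattering for the pair $U_t$, $U_t^0$. The four theorems below
are theirs. Our purpose is to give a simpler proof.

\subsection{Canonical systems}
The travel time and its generalized inverse are
\[
T(\tau)=\int_0^\tau\sqrt{\det\Hh(s)}\,ds,\qquad
L(t)=\inf\{\tau\ge0: T(\tau)\ge t\},\qquad \inf\emptyset=+\infty.
\]
Put $\Hh_{\mathfrak n}^{-1/2}=(\det\Hh)^{1/4}\Hh^{-1/2}$ where $\det\Hh>0$, and
$\Hh_{\mathfrak n}^{-1/2}=0$ elsewhere. Given a measurable phase
$\gamma\colon\R_+\to\T$, the free motion is transplanted to $H$ by
\[
(\Ug Y)(\tau)=\gamma(\tau)\,\Hh_{\mathfrak n}^{-1/2}(\tau)\,(U_t^0Y)(T(\tau)),
\qquad t\ge0,
\]
with $\ov\gamma$ in place of $\gamma$ for $t<0$. The main theorem is the
following (Sections 2.5 and 2.6 of \cite{BD}).

\begin{Thm}\label{tA}
Let $\mu\in\sz$. For $X\in H$ put
\[
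Y_{X,+}=\W_0^{-1}(\ov D\,\W X),\qquad Y_{X,-}=\W_0^{-1}(D\,\W X).
\]
There is a phase $\gamma$, equal to $1$ if $\Hh$ is diagonal, with the
following properties.
\begin{itemize}
\item[(a)] The strong limits $W_\pm=\lim_{t\to\pm\infty}U_{-t}\Ug$ exist, map
$L^2(\Hh_0)$ unitarily onto $H_\ac$, and satisfy $W_\pm Y_{X,\pm}=P_\ac X$. In
particular, $\W_0$ turns the scattering operator $W_+^{-1}W_-$ into
multiplication by $\ov D/D$.
\item[(b)] For every $X\in H$, the state $Y=Y_{X,\pm}$ is the only element of
$L^2(\Hh_0)$ such that
\[
\lim_{t\to\pm\infty}\|U_tX-\Ug Y\|_{L^2(\Hh,[L(|t|-b),L(|t|+b)])}=0
\quad\text{for all }b>0.
\]
\end{itemize}
\end{Thm}

The next two theorems contain the converse and the dynamical characterization
of the Szeg\H{o} class (cf.\ Sections 2.3 and 4.3 of \cite{BD}).

\begin{Thm}\label{tB}
Let $\mu\notin\sz$. Then
$\|U_tX\|_{L^2(\Hh,[L(|t|-b),\infty))}\to0$ as $t\to\pm\infty$, for all
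$X\in H$ and $b>0$. If $U_{-t}\Ug Y$ converges as $t\to+\infty$ or as
$t\to-\infty$, for some $\gamma$ and $Y$, then the limit is zero.
\end{Thm}

\begin{Thm}\label{tC}
Let $\mu\in\sz$, and let $X\in H$ be real, nonzero and compactly supported. Put
$a=T(r)$, where $r$ is the right end of the essential support of $\Hh X$. Then
for every $\ell>0$ the limits
\[
\lim_{t\to\pm\infty}\|U_tX\|_{L^2(\Hh,[L(|t|+a-\ell),L(|t|+a)])}
\]
exist and are positive.
\end{Thm}

\subsection{Dirac equation}
Let $\Di_Q\colon Z\mapsto JZ'+QZ$ act in $L^2(\R_+,\C^2)$ with the boundary
condition $Z_2(0)=0$, where
$Q=\left(\begin{smallmatrix}q_1&q_2\\q_2&-q_1\end{smallmatrix}\right)$ is real
and locally integrable. Its modified wave operators are the strong limits
\begin{equation}\label{wo}
\lim_{t\to+\infty}e^{-it\Di_Q}\,\gamma\,U_t^0,\qquad
\lim_{t\to-\infty}e^{-it\Di_Q}\,\ov\gamma\,U_t^0 .
\end{equation}

\begin{Thm}\label{tD}
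If one of the limits \eqref{wo} exists for some phase $\gamma$, then the
spectral measure of $\Di_Q$ is in $\sz$. Conversely, if it is in $\sz$, then for
some $\gamma$ both limits exist and are unitary onto $H_\ac(\Di_Q)$. When
$q_1=0$, the phase $\gamma=1$ works.
\end{Thm}

Wave operators for $\Di_Q$ were constructed by Christ and Kiselev \cite{CK} for
$Q\in L^p$, $p<2$, by Denisov \cite{Den} for $Q\in L^2$, and, in modified form,
by Bessonov \cite{B} under the Szeg\H{o} condition. For CMV and Jacobi matrices
see \cite[Section 10.7]{Simon} and \cite{DY}. To our knowledge, \cite{BD}
contains the only earlier proof of Theorem~\ref{tA}. It imports from \cite{B}
the theory of the entropy function and a continuous version of Khrushchev's
theorem. From these it derives the asymptotics of regularized Krein orthogonal
functions, which are then inserted into the eigenfunction expansion of a wave
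packet. It also depends on the ordering theorem for de Branges spaces.

None of these results is used here. The proof rests on two observations about
the Weyl solution $u$ at $z=-i$ and the cut-off $P_t$ to the set $\{T\ge t\}$.
\begin{itemize}
\item The projections $U_{-t}P_tU_t$ decrease, and $P_tU_tu=e^tP_tu$. So the
rescaled tail $e^tP_tu$ is asymptotic to an orbit of $U_t$.
\item Green's formula bounds the outgoing component of $u$ from below at almost
every point. This forces the same tail to be asymptotic to a free wave, with
$\gamma$ equal to the phase of that component.
\end{itemize}
Thus the wave operator exists on one vector. That vector is cyclic, which
finishes the proof.

Several ingredients are old. The decreasing projections come from prediction
theory \cite{DM} and from the Lax--Phillips scheme \cite{LP}; on the circle they
give the $L^2$ asymptotics of orthogonal polynomials \cite[Chapter 2]{Simon}.
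Working at a single non-real point is an idea of \cite{BD17} and \cite{B}, also
used in the sum rule of \cite{DEY}; the remark at the end of Section~\ref{s25}
explains the link. Theorem~\ref{kdb} and Lemma~\ref{kw} are classical results of
Krein--de Branges and Krein--Wiener \cite{dB}, \cite{DM}. They are quoted in
\cite{BD}, but we prove them, so that the whole argument is in view. The
difference quotient in Lemma~\ref{pl} is a standard device of weighted
approximation, associated with de Branges, Koosis and Pitt; see
\cite[Chapter VI]{Koosis}. The further material of \cite{BD} (conditions on the
coefficients, spectral types, the passage to strings, examples) is not treated
here.

\subsection{Notation}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the inner product of $\C^2$, and
$e_\pm=\frac1{\sqrt2}(1,\mp i)^t$. These vectors are orthonormal and
$Je_\pm=\pm ie_\pm$.
\item $\|X\|^2_{L^2(\Hh,E)}=\int_E\langle\Hh X,X\rangle\,d\tau$, and
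$L^2(\Hh)=L^2(\Hh,\R_+)$.
\item $P_\ac$ is the orthogonal projection onto the absolutely continuous
subspace $H_\ac$ of $\Di$. By $\chi_\ac$ we denote the indicator of a Borel set
of full Lebesgue measure and zero $\mu_{\bf s}$-measure.
\item $\widehat f(\xi)=(2\pi)^{-1/2}\int_\R f(x)e^{-ix\xi}\,dx$. The Hardy
spaces in $\C_+$ are $H^p$, and $\mathbb P_+$ projects $L^2(\R)$ orthogonally
onto $H^2$.
\item $k_z(x)=(x-z)^{-1}$, and $\type f$ is the exponential type of an entire
function $f$.
\end{itemize}

\section{Canonical Hamiltonian systems}

\subsection{Definitions and known results}\label{s21}
A maximal open interval on which $\Hh$ is a scalar function times a constant
matrix of rank one is called indivisible. The Hamiltonian is proper if
$\int_0^\infty\trace\Hh=\infty$, all indivisible intervals are bounded, and
$\int_0^\varepsilon h_1>0$ for all $\varepsilon>0$. The space $H$ consists of
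the elements of $L^2(\Hh)$ that are constant on each indivisible interval,
modulo functions of norm zero. The relation $\Di X=Y$ means that $JX'=\Hh Y$
and that the second coordinate of $X(0)$ vanishes. Let $\Theta(\cdot,z)$ solve
\eqref{cs} with $\Theta(0,z)=(1,0)^t$. We take two facts from Weyl theory
\cite[Chapters 2, 3]{Rem}, \cite{Rom}.

\smallskip
\noindent{\bf Eigenfunction expansion.} Compactly supported elements are dense
in $H$. The map
\[
(\W X)(z)=\frac1{\sqrt\pi}\int_0^\infty
\langle\Hh(\tau)X(\tau),\Theta(\tau,\bar z)\rangle\,d\tau
\]
extends from them to a unitary operator $H\to L^2(\mu)$ that turns $\Di$ into
multiplication by $x$. For compactly supported $g\in L^2(\mu)$ one has
$\W^{-1}g=\pi^{-1/2}\int\Theta(\cdot,x)g(x)\,d\mu(x)$.

\smallskip
\noindent{\bf Limit point property.} For $z\notin\R$, equation \eqref{cs} has
exactly one solution $u_z\in L^2(\Hh)$ whose second coordinate at $0$ equals
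$-i$. It belongs to $H$ and is called the Weyl solution. Green's formula has no
term at infinity: if $X_j,Y_j\in L^2(\Hh)$ and $JX_j'=\Hh Y_j$ for $j=1,2$,
then
\begin{equation}\label{green}
\int_\tau^\infty\bigl(\langle\Hh X_1,Y_2\rangle-\langle\Hh Y_1,X_2\rangle\bigr)
\,ds=\langle JX_1(\tau),X_2(\tau)\rangle .
\end{equation}

Take $\tau=0$, $X_1=u_z$ and $X_2=\W^{-1}g$ with $g$ compactly supported. Then
\eqref{green} reads
$\int(x-z)(\W u_z)\bar g\,d\mu=i\pi^{-1/2}\int\bar g\,d\mu$. Hence
\begin{equation}\label{wu}
\W u_z=i\pi^{-1/2}k_z .
\end{equation}

In the free case $\Theta=(\cos\tau z,-\sin\tau z)^t$. Write $Y\in L^2(\Hh_0)$
as $Y(\tau)=\varphi(\tau)e_++\varphi(-\tau)e_-$ with $\varphi\in L^2(\R)$. Then
$\varphi=\widehat{\W_0Y}$, and so
\begin{equation}\label{free}
(U_t^0Y)(\tau)=\varphi(\tau-t)e_++\varphi(-\tau-t)e_- .
\end{equation}
We call $\varphi$ the profile of $Y$. The function $\Ug Y$ vanishes on
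indivisible intervals, and
$\Hh^{1/2}\Ug Y=\gamma\sqrt{T'}\,(U_t^0Y)\circ T$ for $t\ge0$. Thus, for every
interval $E$,
\begin{equation}\label{cv}
\|\Ug Y\|^2_{L^2(\Hh,T^{-1}(E))}=\int_{E\cap T(\R_+)}|(U_t^0Y)(s)|^2\,ds .
\end{equation}
In particular, $\Ug$ is an isometry into $H$ if $T$ is unbounded.

Complex conjugation commutes with $\W$ and $\W_0$. It changes $t$ to $-t$ in
$U_t$ and in $\Ug$ ($t\neq0$), and $\ov{Y_{X,-}}=Y_{\ov X,+}$. Therefore
\emph{it suffices to prove Theorems \ref{tA}--\ref{tC} for $t\to+\infty$.}

Finally, we recall three theorems of complex analysis \cite{Gar}, \cite{Levin}.
\begin{itemize}
\item Phragm\'en--Lindel\"of: an entire function of exponential type that is
bounded on the sides of an angle smaller than $\pi$ is bounded in the angle.
\item F. and M. Riesz: if a finite complex measure $\nu$ on $\R$ satisfies
$\int e^{isx}d\nu=0$ for all $s>0$, then $\nu=K\,dx$ with $K\in H^1$. If
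$K\ne0$, then $(1+x^2)^{-1}\log|K|\in L^1(\R)$.
\item Smirnov: the quotient of an $H^1$ function by an outer function is in
$H^2$ as soon as its boundary values are in $L^2(\R)$.
\end{itemize}

\subsection{Decay of Weyl solutions}

\begin{Lem}\label{flux}
Let $y=\Im z\ne0$. Put $N(\tau)=\int_\tau^\infty\langle\Hh u_z,u_z\rangle\,ds$
and write $\Hh^{1/2}u_z=p_+e_++p_-e_-$. Then, almost everywhere,
\begin{equation}\label{pm}
|p_+|^2+|p_-|^2=-N',\qquad |p_+|^2-|p_-|^2=-2y\,T'N .
\end{equation}
Consequently, $e^{2|y|T}N$ is non-increasing.
\end{Lem}

\begin{proof}
The first identity is the definition of $N$. By \eqref{green},
$\langle Ju_z,u_z\rangle=-2iyN$. Since $\Hh^{1/2}J\Hh^{1/2}=T'J$, we get
\[
-2iy\,T'N=\langle J\Hh^{1/2}u_z,\Hh^{1/2}u_z\rangle=i(|p_+|^2-|p_-|^2).
\]
The two identities give $-N'\ge2|y|T'N$.
\end{proof}

\subsection{The Krein--de Branges theorem and the light cone}
For $t>0$, let $P_t$ be multiplication by the indicator of
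$\{T\ge t\}=[L(t),\infty)$. It is an orthogonal projection in $H$, because $T$
is constant on indivisible intervals. For an open interval $I$, let $\E_I$ be
the closed span in $L^2(\mu)$ of the functions
\begin{equation}\label{gen}
\psi(x)=i\int_\alpha^\beta e^{is(x-z)}\,ds
=\frac{e^{i\beta(x-z)}-e^{i\alpha(x-z)}}{x-z},
\qquad \alpha,\beta\in I,\quad z\in\C .
\end{equation}
Clearly $e^{itx}\E_I=\E_{I+t}$. Dominated convergence lets $\alpha$ and $\beta$
reach the ends of $I$, so
\begin{equation}\label{ends}
(1-e^{\pm it(x-z)})k_z\in\E_{(-t,t)},\qquad z\notin\R .
\end{equation}

\begin{Lem}\label{pl}
Let $t>0$, and let $\mathcal M$ be a closed subspace of $L^2(\mu)$ such that
\begin{equation}\label{dist}
\dist(k_z,\mathcal M)\le e^{-t|\Im z|}\|k_z\|,\qquad z\notin\R .
\end{equation}
Then $\mathcal M$ contains every entire $f\in L^2(\mu)$ with $\type f<t$.
\end{Lem}

\begin{proof}
Take $g\perp\mathcal M$ and put
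\[
G(z)=\int_\R\frac{f(x)-f(z)}{x-z}\,\ov{g(x)}\,d\mu(x).
\]
The quotient is at most $|f(x)|+Ce^{t|z|}/(1+|x|)$ in modulus; for $|x-z|<1$
use $\type f'<t$. So $G$ is entire and of exponential type. Off the real line,
\[
G(z)=(fk_z,g)-f(z)(k_z,g).
\]
Choose $\theta\in(0,\pi/2)$ with $\type f<t\sin\theta$, and let $z\to\infty$ in
the double cone $|\Im z|\ge|z|\sin\theta$. The first term is $O(1/|z|)$. The
second decays exponentially by \eqref{dist}, since $\|k_z\|$ stays bounded. The
four boundary rays of the cone cut $\C$ into angles smaller than $\pi$, so
$G=0$ by the Phragm\'en--Lindel\"of and Liouville theorems. Now dominated
convergence gives
\[
(f,g)=\lim_{y\to+\infty}(-iy)(fk_{iy},g)
=\lim_{y\to+\infty}(-iy)f(iy)(k_{iy},g)=0. \qedhere
\]
\end{proof}

\begin{Thm}[Krein, de Branges]\label{kdb}
For $t>0$, both $\W(\ker P_t)$ and $\E_{(-t,t)}$ equal the closure in
$L^2(\mu)$ of the set of entire $f\in L^2(\mu)$ with $\type f<t$.
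\end{Thm}

\begin{proof}
Both subspaces satisfy \eqref{dist}. For the first, Lemma~\ref{flux} gives
$\|P_tu_z\|\le e^{-t|\Im z|}\|u_z\|$, and we apply \eqref{wu}. For the second,
take the sign in \eqref{ends} for which $|e^{\pm it(x-z)}|=e^{-t|\Im z|}$. By
Lemma~\ref{pl}, both contain the closure in question.

Conversely, both are spanned by functions of type less than $t$. For
$\E_{(-t,t)}$ this is seen from \eqref{gen}. In $\ker P_t$, the elements $X$
supported in intervals $[0,r]$ with $T(r)<t$ are dense. For them
$\type\W X\le T(r)$ by Gronwall's inequality, see Lemma~\ref{type} in the
Appendix.
\end{proof}

\subsection{The Szeg\H{o} class and its dynamical characterization}

\begin{Lem}[Krein, Wiener]\label{kw}
The orthogonal complement of $\E_{(-\infty,0)}$ in $L^2(\mu)$ is $\{0\}$ if
$\mu\notin\sz$, and is $\chi_\ac\ov D^{\,-1}H^2$ if $\mu\in\sz$.
\end{Lem}

\begin{proof}
Let $g\ne0$ be orthogonal to $\E_{(-\infty,0)}$. Taking $z=i$ and
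$\alpha\to-\infty$ in \eqref{gen}, we get $\int e^{isx}g\,(x+i)^{-1}d\mu=0$ for
$s>0$. By the F. and M. Riesz theorem, $g=\chi_\ac g$ and $gw=(x+i)K$ with a
nonzero $K\in H^1$. Then $w>0$ a.e., and
\[
\log w=\log|(x+i)K|^2-\log(|g|^2w)\ge2\log|K|-|g|^2w .
\]
So $\mu\in\sz$, and $g\ov D=(x+i)K/D$ is in $H^2$ by Smirnov's theorem.

Conversely, let $\mu\in\sz$ and $F\in H^2$, and take $\psi$ from \eqref{gen}
with $\alpha,\beta<0$. Then $(x+i)\ov\psi\in H^\infty$ and $D/(x+i)\in H^2$.
Hence $FD\ov\psi\in H^1$, and
$(\chi_\ac F/\ov D,\psi)=\int FD\ov\psi\,dx=0$.
\end{proof}

For $X\in H$, let $\varphi_X$ be the Fourier transform of $\ov D\,\W X$ if
$\mu\in\sz$, and let $\varphi_X=0$ otherwise.

\begin{Prop}\label{mono}
The projections $\Pi_t=U_{-t}P_tU_t$, $t>0$, decrease and converge strongly to
a projection $\Pi$. If $\mu\notin\sz$, then $\Pi=0$. If $\mu\in\sz$, then
\begin{equation}\label{Pi}
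\W\,\Pi X=\chi_\ac\ov D^{\,-1}\,\mathbb P_+(\ov D\,\W X).
\end{equation}
In both cases, for $X\in H$ and $s\in\R$, the norm $\|P_{t+s}U_tX\|$ is
non-increasing in $t>-s$, and
\begin{equation}\label{mass}
\lim_{t\to+\infty}\|P_{t+s}U_tX\|^2=\int_s^\infty|\varphi_X(\xi)|^2\,d\xi .
\end{equation}
\end{Prop}

\begin{proof}
By Theorem~\ref{kdb}, $\W(\ker\Pi_t)=e^{-itx}\E_{(-t,t)}=\E_{(-2t,0)}$. These
subspaces increase, and their union is dense in $\E_{(-\infty,0)}$. So $\Pi$
exists, and Lemma~\ref{kw} identifies it. The last assertion follows from
$\|P_{t+s}U_tX\|=\|\Pi_{t+s}U_{-s}X\|$ and Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
The first claim is \eqref{mass} with $s=-b$. Suppose that
$U_{-t}\Ug Y\to X$, and let $\varphi$ be the profile of $Y$. By the first
claim, \eqref{free} and \eqref{cv},
\[
\|X\|^2=\lim_{t\to+\infty}\|(I-P_{t-b})U_tX\|^2
=\lim_{t\to+\infty}\|(I-P_{t-b})\Ug Y\|^2\le\int_{-\infty}^{-b}|\varphi|^2 .
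\]
Letting $b\to\infty$, we get $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
By \eqref{mass}, the squared norm tends to $\int_{a-\ell}^a|\varphi_X|^2$. For
$s>a$ we have $P_sX=0$, so the monotonicity in Proposition~\ref{mono} shows
that $\varphi_X=0$ on $(a,\infty)$. If the limit were zero, $\varphi_X$ would
therefore vanish on $(s,\infty)$ with $s=a-\ell$.

Assume this. The entire function $f=\W X$ has exponential type and is real on
$\R$, so $e^{isx}fD$ is the boundary function of an element of $H^2$.
Non-tangential boundary values determine an analytic function (Lusin--Privalov),
so that element is $e^{isz}f(z)D(z)$. Along each ray in $\C_+$ it tends to
zero, while $\log|D(z)|=o(|z|)$ because $D$ is outer. By symmetry,
\[
\limsup_{R\to\infty}R^{-1}\log|f(Re^{i\theta})|\le s|\sin\theta|,
\qquad\theta\notin\pi\mathbb Z .
\]
If $s<0$, the Phragm\'en--Lindel\"of theorem gives $f=0$, which is false. So
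$s\ge0$. The left side is the indicator of $f$, a continuous function of
$\theta$ whose maximum is $\type f$ \cite{Levin}. Hence $\type f\le s$. For
$t\in(s,a)$, Theorem~\ref{kdb} now gives $P_tX=0$. Then $r\le L(t)$ and
$a\le t$, a contradiction.
\end{proof}

\subsection{Long-time asymptotics and wave operators}\label{s25}

\begin{proof}[Proof of Theorem \ref{tA}]
Since $\Pi\ne0$, the function $T$ is unbounded, and each $\Ug$ is an isometry.
Define $W\colon L^2(\Hh_0)\to H$ by
\[
\W WY=\chi_\ac\ov D^{\,-1}\W_0Y .
\]
It is unitary onto $H_\ac$, and it satisfies $U_sW=WU_s^0$ and
$WY_{X,+}=P_\ac X$. For (a) we must show that $U_{-t}\Ug\to W$ strongly.

Let $u=u_{-i}$, and let $N$, $p_\pm$ be the functions of Lemma~\ref{flux} for
$z=-i$. Put
\begin{equation}\label{gamma}
\gamma=p_+/|p_+|\quad(\gamma=1\text{ where }p_+=0),\qquad
\kappa=D(i),\qquad Y_0(\tau)=\sqrt2\,e^{-\tau}e_+ .
\end{equation}
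The state $Y_0$ is the free Weyl solution at $-i$. By \eqref{wu}, both $\W u$
and $\W_0Y_0$ are given by the function $i\pi^{-1/2}(x+i)^{-1}$.

\smallskip
\emph{Step 1: the tail of $u$ approaches an orbit of $U_t$.} By \eqref{ends}
with $z=-i$ and Theorem~\ref{kdb}, we have $P_t(u-e^{-t}U_tu)=0$. Next,
$(D-\kappa)/(x-i)$ is in $H^2$, so $\mathbb P_+$ annihilates its conjugate.
This means that $\mathbb P_+(\ov D/(x+i))=\kappa/(x+i)$, and \eqref{Pi} gives
$\Pi u=\kappa WY_0$. Therefore
\begin{equation}\label{one}
U_{-t}(e^tP_tu)=\Pi_tu\longrightarrow\kappa WY_0 .
\end{equation}

\smallskip
\emph{Step 2: the tail of $u$ approaches a free wave.} Taking norms in
\eqref{one}, we get $e^{2t}N(L(t))=\|e^tP_tu\|^2\to\kappa^2$. So the
non-increasing function $e^{2T}N$ is everywhere at least $\kappa^2$. The second
identity in \eqref{pm} yields
\[
|p_+|\ge\sqrt{2T'N}\ge\kappa\sqrt{2T'}\,e^{-T}.
\]
Let $Z_t=\Ug Y_0$, a unit vector. By \eqref{free},
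$\Hh^{1/2}Z_t=\gamma\sqrt{2T'}\,e^{t-T}e_+$ on $\{T\ge t\}$, and $Z_t=0$
elsewhere. With our choice of $\gamma$,
\[
(e^tP_tu,Z_t)=e^{2t}\int_{L(t)}^\infty|p_+|\sqrt{2T'}\,e^{-T}d\tau
\ge\kappa e^{2t}\int_{L(t)}^\infty2T'e^{-2T}d\tau=\kappa .
\]
Hence
\begin{equation}\label{two}
\|e^tP_tu-\kappa Z_t\|^2\le\|e^tP_tu\|^2-\kappa^2\longrightarrow0 .
\end{equation}

\smallskip
\emph{Step 3: proof of \textup{(a)}.} By \eqref{one} and \eqref{two},
$U_{-t}Z_t\to WY_0$. For fixed $s\in\R$ and large $t$,
\[
U_{-t}\Ug\,U_s^0Y_0=U_s\,U_{-t-s}Z_{t+s}\longrightarrow U_sWY_0=WU_s^0Y_0 .
\]
The vectors $U_s^0Y_0$ span a dense subspace of $L^2(\Hh_0)$, because
$\W_0Y_0$ has no zeros on $\R$. All the operators are isometries, so
$U_{-t}\Ug\to W$ strongly.

\smallskip
\emph{Step 4: proof of \textup{(b)}.} Write $X=P_\ac X+X_{\bf s}$. By (a),
$U_tP_\ac X-\Ug Y_{X,+}\to0$ in $H$. Since $\varphi_{X_{\bf s}}=0$, formula
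\eqref{mass} gives $P_{t-b}U_tX_{\bf s}\to0$. So $Y_{X,+}$ has the stated
property. If two states have it, then by \eqref{free} and \eqref{cv} the
profile $\varphi$ of their difference satisfies $\int_{-b}^b|\varphi|^2=0$ for
all $b$. So the states coincide.

\smallskip
\emph{Step 5: diagonal Hamiltonians.} If $\Hh$ is diagonal, then
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)\ov u$ is again a
Weyl solution at $-i$ with the same normalization, so it equals $u$. Thus
$u=(v_1,-iv_2)^t$ with real continuous $v_1$, $v_2$ and $v_2(0)=1$. By
\eqref{green}, $v_1v_2=N\ge\kappa^2e^{-2T}>0$, so both functions are positive.
Then $p_+=(\sqrt{h_1}\,v_1+\sqrt{h_2}\,v_2)/\sqrt2>0$, and $\gamma=1$.
\end{proof}

\begin{Rema}
The function $\log(e^{2T}N/\kappa^2)$ has the same initial value and derivative
as the entropy function of \cite{BD17} and \cite[Section 2.2]{B}. That the
entropy decreases to zero is an input to the proof in \cite{BD}. Here it is a
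by-product of Lemma~\ref{flux} and \eqref{one}.
\end{Rema}

\section{Dirac operators}

\begin{proof}[Proof of Theorem \ref{tD}]
We use the usual reduction to a canonical system, as in \cite[Section 4]{BD}.
Let $JM'+QM=0$ and $M(0)=I$. Then $M$ takes values in $SL(2,\R)$, and
$\Hh=M^tM$ is a proper Hamiltonian with $T(\tau)=\tau$ and $H=L^2(\Hh)$. Since
$M^tJM=J$, the unitary map $V\colon X\mapsto MX$ from $H$ onto
$L^2(\R_+,\C^2)$ takes $\Di$ to $\Di_Q$. It takes $\Theta$ to the solution of
the Dirac equation with the same initial value, so the spectral measures agree.

The matrix $R=M\Hh^{-1/2}$ is a rotation. Hence $Re_\pm=\omega^{\pm1}e_\pm$ for
a measurable $\omega\colon\R_+\to\T$. By \eqref{free}, the $e_\mp$-component of
$U_t^0Y$ tends to zero in $L^2$ as $t\to\pm\infty$. Therefore, for any $\gamma$
and $Y$,
\[
VU_{-t}\Ug Y=e^{-it\Di_Q}(\gamma\omega)^{\pm1}U_t^0Y+o(1),
\qquad t\to\pm\infty .
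\]
The limits \eqref{wo} are isometric when they exist, so Theorem~\ref{tB} gives
the first assertion. Theorem~\ref{tA} gives the second. If $q_1=0$, then $M$ is
diagonal and positive. So $\Hh$ is diagonal, $R=I$, and $\gamma=\omega=1$.
\end{proof}

\section{Appendix: an upper bound for the exponential type}

The following is the easy half of the Krein--de Branges type formula. The use
of locally constant changes of basis is due to de Branges; see also
\cite[Proposition 1]{Rom2}.

\begin{Lem}\label{type}
If $\sigma>T(r)$, then $|\Theta(\tau,z)|\le Ce^{\sigma|z|}$ for $\tau\in[0,r]$
and $z\in\C$. Hence $\type\W X\le T(r)$ for every $X\in H$ supported in
$[0,r]$.
\end{Lem}

\begin{proof}
Let $A\colon[0,r]\to SL(2,\R)$ be a step function. On each of its finitely many
steps, $\Xi=A^{-1}\Theta$ solves $J\Xi'=zA^t\Hh A\,\Xi$. Gronwall's inequality
gives
\[
|\Theta(\tau,z)|\le C_A\exp\Bigl(|z|\int_0^r\|A^t\Hh A\|\,ds\Bigr),
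\qquad\tau\le r .
\]
It remains to make the integral smaller than $\sigma$. Put
$\Hh_\varepsilon=\Hh+\varepsilon(\trace\Hh)I$ and
$A_\varepsilon=(\det\Hh_\varepsilon)^{1/4}\Hh_\varepsilon^{-1/2}$. Then
$\|A_\varepsilon^t\Hh A_\varepsilon\|\le\sqrt{\det\Hh_\varepsilon}$, and
$\int_0^r\sqrt{\det\Hh_\varepsilon}<\sigma$ for small $\varepsilon>0$. The
function $A_\varepsilon$ takes values in a compact subset of $SL(2,\R)$, so it
is an a.e.\ limit of step functions with values in the same set. By dominated
convergence, one of them serves as $A$.
\end{proof}

\end{document}
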